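\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\eps{\varepsilon}
\def\M{\mathcal M}
\def\HH{\mathcal H}
\def\B{\mathcal B}
\def\W{\mathcal W}
\def\A{\mathcal A}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\cost}{cost}

\title[How fast can a large niche shift?]{How fast can a large niche shift? The critical speed under non-local dispersal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the KPP equation
$$\partial_tU=J\star U-U+f\big((x-ct\omega)/L,\,U\big),\qquad t>0,\ x\in\R^N,$$
in which a bounded niche of size $L$ travels at speed $c$ in the direction $\omega$. The kernel $J$ need not be symmetric, and its tails may be thin or fat. We prove that for all large $L$ a single speed $c^*(L)$ separates persistence from extinction, and we give an asymptotically exact formula for it. For thin tails, $c^*(L)$ tends to the classical spreading speed. For fat tails it is unbounded and is equivalent to a maximal ratio, over closed paths, of accumulated growth to the logarithmic cost of the jumps. It is of order $L/\log L$ for power tails and $L^{1-\beta}$ for stretched exponential tails. For power tails on the line we determine $L/c^*(L)$ up to $o(1)$. We also locate the part of the niche that is occupied below the critical speed.
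\end{abstract}
\maketitle

\section{Introduction}

As the climate warms, the region where a species can reproduce travels across the landscape, and one wants to know the largest speed that the species can follow. For diffusive dispersal and a bounded niche the answer is classical \cite{BDNZ,BR}. The population persists exactly when $|c|<2\sqrt{-\lambda_1}$, where $\lambda_1<0$ is the principal eigenvalue of the niche at rest. This speed stays bounded however large the niche is.

Many organisms disperse by occasional long jumps, which diffusion does not describe. Zhou and Kot \cite{ZK} introduced a discrete time model for them. In continuous time one is led to
\begin{equation}\label{main}
\partial_tU=J\star U-U+f\Big(\frac{x-ct\omega}{L},U\Big)\qquad\text{for }t>0,\ x\in\R^N,
\end{equation}
where $\omega$ is a unit vector, $c>0$ is the speed of the shift and $L$ is the size of the niche.

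For $N=1$, De Leenheer, Shen and Zhang \cite{DSZ} considered symmetric, exponentially bounded kernels and a symmetric patch. They showed that a large enough patch can be followed at any given speed below the spreading speed. Coville \cite{Co} treated general niches, for compactly supported kernels and for some symmetric fat tailed ones. He obtained two speeds $c^*\le c^{**}$, with persistence below the first and extinction above the second. He asked whether they coincide and whether they obey a formula as in the diffusive case. Flores-Sep\'ulveda, Nornberg and Quaas \cite{FNQ} obtained two such speeds for the fractional Laplacian. Limits of the principal eigenvalue at a fixed speed are studied in \cite{DFN,TZ,Vo}. To our knowledge, these works leave open even the order of magnitude of the critical speed for fat tails. In that case the spreading speed is infinite \cite{Ga} and gives no information.

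In this article we answer both of Coville's questions for large niches, in every dimension. We assume throughout that
\begin{equation}\tag{H1}
J\in C(\R^N),\qquad J\ge0,\qquad \textstyle\int J=1,\qquad J(0)>0,
\end{equation}
\begin{equation}\tag{H2}
\begin{cases}
f(x,s)=s\,g(x,s),\text{ with $g$ bounded and Lipschitz on $\R^N\times[0,M]$ for each $M$},\\
g\text{ is strictly decreasing in $s$, and } g(\cdot,M_0)\le0\text{ for some }M_0>0,
\end{cases}
\end{equation}
\begin{equation}\tag{H3}
a:=g(\cdot,0)\text{ satisfies }a(x)\le-\nu<0\text{ for }|x|\ge R_0.
\end{equation}
Set $a_L=a(\cdot/L)$, $r=\sup a$ and $H(p)=\int J(z)e^{p\cdot z}dz-1\in(-1,\infty]$. We also assume that
\begin{equation}\tag{H4}
r+\inf_{p\in\R^N}H(p)>0 .
\end{equation}
By Lemma \ref{bounded}, this says that the linear growth rate is positive in a large niche at rest. The same kind of condition is imposed in \cite{Co}. For symmetric $J$ it reads $r>0$.

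We call $J$ \emph{thin tailed} if $H(p)<\infty$ for some $p$ with $p\cdot\omega>0$, and \emph{fat tailed} otherwise. In the fat tailed case only, we assume that there is $\Lambda:\R^N\to[1,\infty]$ with
\begin{equation}\tag{H5}
J(z)=|z|^{-N}e^{-(1+o(1))\Lambda(z)}\ \text{ as }|z|\to\infty,\qquad \liminf_{|z|\to\infty}\frac{\Lambda(z)}{\log|z|}>0,
\end{equation}
which is monotone in the following sense.
\begin{itemize}
\item If $N=1$, then $\Lambda$ is a non-decreasing function of $|z|$ on each half-line. The two tails may be unrelated.
\item If $N\ge2$, then $\Lambda(z)=\Lambda_0(\|z\|)$ with $\Lambda_0$ non-decreasing. Here $\|\cdot\|$ is continuous, positively $1$-homogeneous and positive away from $0$. It need not be even.
\end{itemize}
Power, lognormal and stretched exponential tails all satisfy (H5).

In the frame of the niche, an individual is carried backwards between its jumps. Accordingly, a \emph{path} is a finite sequence of \emph{slides} $x\to x-t\omega$, $t>0$, and \emph{jumps} $x\to x+z$, $z\ne0$. A \emph{cycle} is a non-empty closed path. For a path $P$ and a function $b$, let $\gain_b(P)$ be the sum of the integrals of $b$ along the slides. Let $\cost(P)$ be the sum of $\Lambda(z)$ over the jumps. Define
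\begin{equation}\label{Gamma}
\Gamma(b)=\sup\Big\{\frac{\gain_b(P)}{\cost(P)}\ :\ P\text{ a cycle of finite cost}\Big\}.
\end{equation}
A \emph{forced wave} is a bounded positive solution of \eqref{main} of the form $u(x-ct\omega)$. Our main result is the following.

\begin{theorem}\label{T1}
Assume {\rm(H1)--(H4)}, and {\rm(H5)} if $J$ is fat tailed. For every large $L$ there is $c^*(L)\in(0,\infty)$ such that, for all bounded continuous initial data $U_0\ge0$, $U_0\not\equiv0$:
\begin{itemize}
\item if $0<c<c^*(L)$, there is a unique forced wave $u$, and $\|U(t,\cdot)-u(\cdot-ct\omega)\|_\infty\to0$ as $t\to\infty$;
\item if $c\ge c^*(L)$, then $\|U(t,\cdot)\|_\infty\to0$ as $t\to\infty$.
\end{itemize}
Moreover, as $L\to\infty$,
\begin{align*}
c^*(L)&\to c_\infty:=\inf_{p\cdot\omega>0}\frac{H(p)+r}{p\cdot\omega}&&\text{if $J$ is thin tailed},\\
c^*(L)&\sim\Gamma(a_L)\to\infty&&\text{if $J$ is fat tailed}.
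\end{align*}
\end{theorem}

For $N=1$, taking $\omega=\pm1$ gives $c^{*,\pm}=c^{**,\pm}$ for large niches, in the notation of \cite{Co}. Next we evaluate $\Gamma$. For $0\le\beta<1$, let $\gamma_\beta(a)$ be the supremum \eqref{Gamma} with $b=a$ and with $\|z\|^\beta$ in place of $\Lambda(z)$.

\begin{theorem}\label{T2}
Assume {\rm(H1)--(H5)}, with $J$ fat tailed.
\begin{itemize}
\item[(i)] If $N=1$, $\omega=1$ and $\{a>0\}$ is an interval, then
$$c^*(L)\sim\sup_{y<y'}\ \frac{1}{\Lambda(y'-y)}\int_y^{y'}a_L .$$
\item[(ii)] If $N\ge1$ and $\Lambda(z)=\Lambda_0(\|z\|)$ with $\Lambda_0$ regularly varying of index $\beta\in[0,1)$, then
$$c^*(L)\sim\gamma_\beta(a)\,\frac{L}{\Lambda_0(L)} .$$
The constant $\gamma_0(a)$ is the largest integral of $a$ over a segment parallel to $\omega$.
\end{itemize}
\end{theorem}

Thus $J(z)\asymp|z|^{-N-\alpha}$ gives $c^*(L)\sim\gamma_0(a)L/(\alpha\log L)$, and $J(z)\asymp e^{-\|z\|^\beta}$ gives $c^*(L)\sim\gamma_\beta(a)L^{1-\beta}$. In contrast with diffusion, the orientation of the niche matters even for radial kernels. For power tails on the line we obtain the next term too.

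\begin{theorem}\label{T3}
Let $N=1$, $\omega=1$, and assume {\rm(H1)--(H3)}. Suppose that $|z|^{1+\alpha}J(z)$ has positive finite limits at $\pm\infty$, for some $\alpha>0$. Suppose that $a>0$ on $(x_-,x_+)$, that $a<0$ outside $[x_-,x_+]$, and that $a'(x_\pm)$ exist and are non-zero. Then, with $\ell=x_+-x_-$,
$$\frac{L}{c^*(L)}\int_{x_-}^{x_+}a=\log\frac{\sqrt{|a'(x_-)a'(x_+)|}}{2\pi L\,J(L\ell)}+o(1).$$
\end{theorem}

Last, we describe where the population lives. When $\{a>0\}=(x_-,x_+)$ and $x_-\le x<x_+$, set
$$G_L(x)=\sup_{Lx\le y<y'\le Lx_+}\frac1{\Lambda(y'-y)}\int_y^{y'}a_L .$$
This is the critical speed of the part of the niche lying ahead of $Lx$.

\begin{theorem}\label{T4}
In the setting of Theorem \ref{T2}(i), let $c_L\to\infty$ with $c_L<c^*(L)$, and let $u_L$ be the forced wave of speed $c_L$. Let $x\in(x_-,x_+)$ and let $\kappa(x)$ be the zero of $g(x,\cdot)$. Then
$$u_L(Lx)\to\kappa(x)\ \text{ if }\ \limsup\frac{c_L}{G_L(x)}<1,\qquad u_L(Lx)\to0\ \text{ if }\ \liminf\frac{c_L}{G_L(x)}>1 .$$
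Suppose in addition that $c_L/c^*(L)\to\mu\in(0,1)$ and that $\Lambda$ is regularly varying at $+\infty$ with index $\beta\in[0,1)$.
\begin{itemize}
\item[(i)] If $\beta=0$ and $f(x,s)=s(a(x)-s)$, then $\frac1L\int_\R u_L\to(1-\mu)\int_\R a_+$.
\item[(ii)] If $\beta>0$, there is $\bar x>x_-$, independent of $\mu$, such that $u_L(Lx)\to\kappa(x)$ on $(x_-,\bar x)$.
\end{itemize}
\end{theorem}

With power tails the population therefore declines linearly as the speed increases. With stretched exponential tails it fills a fixed fraction of the niche at all subcritical speeds, and then collapses.

\subsection{Further comments}
The meaning of \eqref{Gamma} is simple. A lineage that runs once around a cycle $P$ is multiplied by about $\exp(\gain(P)/c-\cost(P))$, and $\Gamma$ is the speed at which the best cycle breaks even. Two points require work.

The first is to show that no combination of jumps, on any scales and in any number, has been miscounted. We do this by averaging the logarithm of a supersolution over all dyadic scales at once (Proposition \ref{lower}). The second is to pass from asymptotic estimates to an exact threshold. The Liouville transform of the diffusive case is not available. We use instead an inequality between the growth rates at three neighbouring speeds (Lemma \ref{three}).

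Several ingredients come from elsewhere. The convex formula \eqref{sigma} is of Donsker--Varadhan type \cite{DV}, and the convexity used in Lemma \ref{three} goes back to Kingman \cite{Ki}. The duality between cycles and potentials is standard in max-plus algebra \cite{BCOQ}. Logarithmic scalings for fat tails appear in \cite{BGHP,Mi}. Proposition \ref{criterion} is a version of the criteria of \cite{Co,DSZ}. On the line, the fixed speed limit behind Lemma \ref{bounded} is in \cite{DFN,TZ}, and the limit $c_\infty$ is in \cite{DSZ} for the symmetric patch. A Laplace expansion related to Theorem \ref{T3} is used in \cite{Vo} for large dispersal ranges.

We make no claim about small $L$. We do not treat fat tails that violate (H5), nor non-integrable kernels such as that of the fractional Laplacian.

Section \ref{S2} gives the persistence criterion and Section \ref{S3} the spectral tools. Section \ref{S4} deals with fat tails. The four theorems are proved in Sections \ref{S5}--\ref{S7}.

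\subsection{Notations}
We write $D=\omega\cdot\nabla$, $\M v=J\star v-v$, $\B=\{|x|\le R_0L\}$, $f_L(x,s)=f(x/L,s)$ and $g_L(x,s)=g(x/L,s)$. The space $\W$ consists of the bounded $C^1$ functions with bounded gradient. A \emph{profile} is a bounded Lipschitz function that satisfies the inequality in (H3) and has a positive maximum. The letters $C$ and $k$ denote large and small positive constants. From Section \ref{S3} on they are independent of $L$, $c$ and $\eps$, whereas $C_\eps$ may depend on $\eps$.

\section{Comparison principle and persistence criterion}\label{S2}

In the moving frame, \eqref{main} becomes
\begin{equation}\label{moving}
\partial_tv=cDv+\M v+f_L(x,v).
\end{equation}
Sub- and supersolutions are bounded Borel functions that are Lipschitz along every characteristic $t\mapsto(t,x-ct\omega)$ and satisfy the corresponding inequality for a.e.\ $t$ on it. The comparison principle holds. Indeed, in the original frame the positive part $d$ of the difference satisfies $d\le\int_0^t(J\star d+Cd)$, and iteration gives $d=0$. Also $U(t)\ge e^{-Ct}\sum_n\frac{t^n}{n!}J^{\star n}\star U_0$. So if $U_0$ is not a.e.\ zero, $U(t)$ has a positive lower bound on every compact set for $t>0$.

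For $w\in\W$ and $b$ bounded and Lipschitz, set
\begin{equation}\label{sigma}
\HH_c[w](x)=-cDw(x)+\int J(z)e^{w(x)-w(x-z)}dz-1,\qquad
\sigma(c,b)=\inf_{w\in\W}\sup_{\R^N}\big(\HH_c[w]+b\big).
\end{equation}
If $\phi=e^{-w}$, then $\HH_c[w]=(cD\phi+\M\phi)/\phi$. So $-\sigma$ is a generalised principal eigenvalue.

The map $\HH_c$ is convex and commutes with translations. By mollification, bounded Lipschitz $w$ may therefore be used in \eqref{sigma}, with an essential supremum. Moreover $\sigma$ is convex and non-decreasing in $b$, and $\sigma(c,b)\le\sup b$. Finally,
\begin{equation}\label{sub}
\text{if $v\ge0$ is bounded, $v\not\equiv0$ and }cDv+\M v+bv\ge0,\text{ then }\sigma(c,b)\ge0 .
\end{equation}
Otherwise comparison would give $v\le Ce^{-kt-w}$ for some $w\in\W$ and all $t$.

\begin{proposition}\label{criterion}
Assume {\rm(H1)--(H3)} and let $c>0$. If $\sigma(c,a_L)\le0$, every bounded non-negative solution of \eqref{moving} tends to $0$ uniformly. If $\sigma(c,a_L)>0$, there is a unique bounded positive stationary solution $u$. It is integrable, satisfies $u\le M_0$, and attracts uniformly every solution with bounded continuous data $U_0\ge0$, $U_0\not\equiv0$.
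\end{proposition}

\begin{proof}
Let $v$ be the solution with constant datum $M\ge M_0$. It is non-increasing in $t$ and converges pointwise to a stationary solution $u\ge0$. We have $f_L(x,s)\le-\nu s+C\mathbf 1_\B(x)$ for $s\le M$, and $cD+\M$ generates convolutions with probability measures. Hence $v(t,x)\le Me^{-\nu t}+\Psi(x)$, where $\Psi$ is integrable and tends to $0$ at infinity.

Suppose first that $u=0$ a.e. Then $cDu=(1-g_L(x,u))u$ on each line parallel to $\omega$, and $1-g_L\ge1$ outside $\B$. Since $u$ is bounded, $u\equiv0$. By Dini's theorem $\|v(t)\|_\infty\to0$. The function $v(t)$ is Lipschitz with positive infimum, and $\partial_tv\le0$. Taking $w=-\log v(t)$ gives $\sigma(c,a_L)\le C\|v(t)\|_\infty$ for a.e.\ $t$. So $\sigma(c,a_L)\le0$.

Suppose now that $u$ is not a.e.\ zero. Then it has a positive lower bound on compact sets. Let $\chi\ge0$ be a compactly supported Lipschitz function equal to $1$ on $\B$. For small $\eps>0$ we have $g_L(x,u)\le a_L-\eps\chi$, so $\sigma(c,a_L-\eps\chi)\ge0$ by \eqref{sub}. On the other hand $\sigma(c,a_L-C\chi)\le-\nu$ for large $C$. By convexity, $\sigma(c,a_L)>0$.

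It remains to prove that $u$ is attracting in the second case. For $\theta>0$ and $\eta\in\R$, the function $z=\theta(u+\eta)_+$ satisfies, where it is positive,
$$cDz+\M z+f_L(x,z)\ge\theta\big[(g_L(x,z)-g_L(x,u))u+\eta\,g_L(x,z)\big],$$
with equality if $\eta>0$. Fix $\theta_1<1$ and then $\eta<0$ with $|\eta|$ small. For $\theta\le\theta_1$ the bracket is at least some $k>0$. This is due to its first term on $\B$ and to its second term outside $\B$. So $\theta(t)(u+\eta)_+$ is a subsolution as long as $\theta\le\theta_1$ and $0\le\theta'\le k\theta/M$. It has compact support, so it lies below the given solution at time $1$ if $\theta(1)$ is small. Hence the solution eventually exceeds $\theta_1(u+\eta)$.

In the same way, for $\theta\ge\theta_2>1$ and small $\eta>0$ the bracket is at most $-k$. Letting $\theta(t)$ decrease slowly from a large value shows that the solution is eventually below $\theta_2(u+\eta)$. This proves uniform convergence, and uniqueness follows.
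\end{proof}

\section{Spectral theory of the operator with a drift}\label{S3}

\subsection{Behaviour with respect to the speed}

\begin{lemma}\label{three}
Let $A=\|b\|_\infty+1$. The function $\sigma(\cdot,b)$ is continuous on $(0,\infty)$. If $c>0$, $0<\delta\le1$ and
$$\sigma(c,b)\ge0,\qquad\sigma((1+\delta)c,b)<-3A\delta^2,$$
then $\sigma(c',b)>0$ for all $c'\in[c/(1+\delta),c)$.
\end{lemma}

\begin{proof}
For $(s,t)\in\R^2$ set
$$F(s,t)=\inf_{w\in\W}\sup_x\Big\{-cDw(x)+\int J(z)e^{s+w(x)-w(x-z)}dz+t(b(x)-1)\Big\}.$$
This is finite, because $\sup(-Dw)\ge0$ for bounded $w$. The expression in braces is jointly convex in $(w,s,t)$, so $F$ is convex and hence continuous. Since
$$F(\log\tau,\tau)=\tau\,\sigma(c/\tau,b)\qquad\text{for }\tau>0,$$
$\sigma(\cdot,b)$ is continuous.

Let $(n,q)$ be a subgradient of $F$ at $(0,1)$. As $F$ is non-decreasing in $s$ and $A$-Lipschitz in $t$, we have $n\ge0$ and $|q|\le A$. Since $\sigma(c,b)\ge0$,
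\begin{equation}\label{subgrad}
\tau\,\sigma(c/\tau,b)\ge n\log\tau+q(\tau-1).
\end{equation}
Taking $\tau=1/(1+\delta)$ gives $\sigma((1+\delta)c,b)\ge-\delta((1+\delta)n+q)$. So $(1+\delta)n+q>3A\delta$, and therefore $(1+\delta)n+(1+\delta)^2q>0$. For $1<\tau\le1+\delta$, the right side of \eqref{subgrad} is thus at least $(\tau-1)\big(\frac n{1+\delta}+q\big)>0$.
\end{proof}

\subsection{Bounded speeds}
Set $h(c)=\inf_p\{H(p)-c\,p\cdot\omega\}\le0$.

\begin{lemma}\label{homog}
Let $c\ge0$ and $\eps>0$. There are $R,\eta>0$ such that
$$\max_{|x|\le R}\HH_{c'}[w](x)\ge h(c)-\eps\qquad\text{for all }w\in\W,\ |c'-c|\le\eta .$$
There is also a bounded random vector $\zeta$ such that $\E\,\HH_c[w](x+\zeta)\ge h(c)-\eps$ for all $w\in\W$ and all $x$.
\end{lemma}

\begin{proof}
Let $H_m$ be defined like $H$, with $J$ replaced by $J\mathbf 1_{\{|z|\le m\}}$. Since $J(0)>0$, the functions $H_m(p)-cp\cdot\omega$, $m\ge1$, are uniformly coercive. They increase with $m$, so their minima increase to $h(c)$. Fix $m$ and a minimiser $p$ with $H_m(p)-cp\cdot\omega\ge h(c)-\eps/3$. The kernel $\tilde J=Je^{p\cdot z}\mathbf 1_{\{|z|\le m\}}$ then satisfies $\int z\tilde J=c\omega$.

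Let $S_t$ be the compound Poisson process with jump intensity $\tilde J$, and let $Y_t=ct\omega-S_t$. This process is centred, with non-degenerate covariance. By the central limit theorem there is $k>0$ such that, for all large $T$,
$$\mathbb P\big(|y+Y_T|<\sqrt T\big)\ge2k\qquad\text{whenever }|y|\le2\sqrt T .$$
Fix such a $T$ with $e^{-\eps T/3}\le k$. Choose $\eta\le T^{-1/2}$ with $\eta|p|\le\eps/3$, and choose $R$ with $\mathbb P(\sup_{t\le T}|Y_t|\ge R-2\sqrt T)\le k$.

Let $\lambda=\max_{|x|\le R}\HH_{c'}[w]$ and $\mu=H_m(p)-c'p\cdot\omega-\lambda$. On $\{|x|\le R\}$ the function $\psi=e^{p\cdot x-w}$ satisfies
$$c'D\psi+\tilde J\star\psi-\|\tilde J\|_1\psi\le-\mu\psi .$$
The operator on the left generates $X_t=x+c't\omega-S_t$. So $e^{\mu t}\psi(X_t)$, stopped on leaving the ball, is a supermartingale. Start it at a minimum point $x$ of $\psi$ on $\{|x|\le\sqrt T\}$. With probability at least $k$, the process stays in $\{|x|<R\}$ up to time $T$ and $|X_T|<\sqrt T$. Hence $1\ge ke^{\mu T}$. So $\mu\le\eps/3$, which gives $\lambda\ge h(c)-\eps$.

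The quantity $\int\HH_c[w]\,d\rho$ is convex in $w$. It is affine and continuous in $\rho$ on the weakly compact set of probability measures on $\{|x|\le R\}$. By the minimax theorem \cite{Fan}, $\max_\rho\inf_w=\inf_w\max_\rho\ge h(c)-\eps$. Let $\zeta$ have the maximising law, and apply the inequality to the translates of $w$.
\end{proof}

\begin{lemma}\label{bounded}
We have $\sigma(c,a_L)\le\max\{r+h(c),-\nu\}$ for all $L$. If $L\to\infty$ and $c_L\to c\ge0$, then $\liminf\sigma(c_L,a_L)\ge r+h(c)$.
\end{lemma}

\begin{proof}
For the second assertion, apply Lemma \ref{homog} to a ball centred at a maximum point of $a_L$.

For the first, let $H(p)<\infty$ and $\lambda=\max\{r+H(p)-cp\cdot\omega,-\nu\}$. Take $\phi=\min\{e^{-p\cdot x},K\}$ with $K>\max_\B e^{-p\cdot x}$. Then $cD\phi+\M\phi+a_L\phi\le\lambda\phi$ a.e. For $\eta>0$ we also have $a_L\eta\le\lambda\eta+C\eta\mathbf 1_\B$. Use the test function $w=-\log(\phi+\eta)$ and let $\eta\to0$.
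\end{proof}

\section{Fat tailed dispersal kernels}\label{S4}

In this section $J$ is fat tailed and satisfies (H5), and $a$ is any profile. If $N=1$ we take $\omega=1$.

The monotonicity of $\Lambda$ has two consequences. First, there is $\theta_0\in(0,1]$ such that
\begin{equation}\label{La}
\Lambda(z')\le\Lambda(z)\quad\text{if }|z'|\le\theta_0|z|\quad(\text{and, when }N=1,\ zz'>0).
\end{equation}
Second, for each $\theta\in(0,1)$ there is $\eta\in(0,\theta/2)$ such that
\begin{equation}\label{Lb}
\Lambda(z')\le\Lambda(z)\quad\text{if }|z'-\theta z|\le\eta|z| .
\end{equation}
If $\liminf_{t\to\infty}\Lambda(t\omega)/t$ were positive, \eqref{La} would give $H(k\omega)<\infty$ for small $k$. So this lower limit is $0$, and
$$V_L:=\sup_{0<t\le L}\frac t{\Lambda(t\omega)}\to\infty .$$
Also $V_L=o(L)$, because $\Lambda\to\infty$. Fix $t_L\le L$ with $\Lambda(t_L\omega)\le2t_L/V_L$. By \eqref{La},
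\begin{equation}\label{Lc}
\theta_0\min\{|z|,L\}\le V_L\Lambda(z)\qquad\text{for all $z$ if $N\ge2$, and for $z>0$ if $N=1$}.
\end{equation}

We shall also use that
\begin{equation}\label{hfat}
h(c)\ge h(0)\ \text{ for }c\ge0,\qquad h(c)\to0\ \text{ as }c\to\infty .
\end{equation}
The inequality holds because $H(p)=\infty$ when $p\cdot\omega>0$. If $N=1$, the limit follows from $h(c)=\inf_{p\le0}(H(p)+c|p|)$ and Fatou's lemma. If $N\ge2$, take $t_n\to\infty$ with $\Lambda(t_n\omega)=o(t_n)$. Then $J\ge e^{-o(t_n)}$ on the annuli $\theta_0t_n/2\le|z|\le\theta_0t_n$. So $H(p)=\infty$ for all $p\neq0$, and $h\equiv0$.

\subsection{Cycles and potentials}
Summing the increments of a Lipschitz function $W$ around a cycle gives
\begin{equation}\label{weak}
DW\ge b\ \text{ and }\ W(x)-W(y)\le G\,\Lambda(x-y)\ \text{ for all }x,y\quad\Longrightarrow\quad\Gamma(b)\le G .
\end{equation}
If these inequalities hold only in a ball, they bound the ratio for the cycles in that ball.

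\begin{lemma}\label{cycles}
Let $0<\eps\le\nu$ and $L\ge1$.
\begin{itemize}
\item[(a)] $kV_L\le\Gamma(a_L)\le\Gamma(a_L+\nu)\le CV_L$, and $|\Gamma(a_L\pm\eps)-\Gamma(a_L)|\le C\eps\,\Gamma(a_L)$.
\item[(b)] There is $K\ge1$, depending only on $R_0$ and $\theta_0$, such that $\Gamma(a_L)$ is unchanged if only cycles in $\{|x|\le KL\}$ are used.
\item[(c)] There is $W\in\W$ with $DW\ge a_L+\eps/2$, $|\nabla W|\le C_\eps$ and $W(x)-W(y)\le\Gamma(a_L+\eps)\Lambda(x-y)$.
\item[(d)] Adding a fixed positive constant to $\Lambda$ multiplies $\Gamma(a_L)$ by $1+o(1)$ as $L\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $t\le L$, a slide of length $kt$ near a maximum point of $a_L$, closed by one jump, has ratio at least $krt/(2\Lambda(t\omega))$. This gives the lower bound. Let $\pi$ be the projection of $\R$ on $[-R_0L,R_0L]$. The upper bound follows from \eqref{weak} and \eqref{Lc} with $W=(r+\nu)\pi(x\cdot\omega)$. The last inequality holds because $s\mapsto\Gamma(a_L+s)$ is convex and non-decreasing.

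Before continuing, we note that any two points of $\B$ are joined by a path in $\B$ with
\begin{equation}\label{join}
\cost\le C_1L/V_L,\qquad\text{total length of slides}\le2R_0L,
\end{equation}
where $C_1$ depends only on $R_0$ and $\theta_0$. Indeed, cut the segment between the two points into $\lceil2R_0L/(\theta_0t_L)\rceil$ equal jumps. Each costs at most $2t_L/V_L$. The exception is a leftward displacement when $N=1$, for which one slide suffices.

(b) It is enough to consider cycles of positive gain. If $N=1$, apply $\pi$ to the cycle and delete trivial moves. The gain does not decrease and the cost does not increase.

Let $N\ge2$. The cycle consists of slides within $\B$ and of paths from $\B$ to $\B$ with non-positive gain. Suppose that one of the latter leaves $\{|x|\le KL\}$, and let $z_i$ be its jumps. Its total length is at least $2(K-R_0)L$, and its slides have total length at most $2R_0L+\sum|z_i|$. So $\sum|z_i|\ge(K-2R_0)L$.

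If some $|z_i|\ge2R_0L/\theta_0$, replace this path by a single jump, which is not more costly by \eqref{La}. Otherwise \eqref{Lc} shows that its cost is at least $(K-2R_0)L/(C_2V_L)$, with $C_2=C_2(R_0,\theta_0)$. For large $K$ we may then replace it by the path \eqref{join}, which has no slides. In both cases the ratio of the cycle does not decrease.

(c) Let $b=a_L+\eps$ and $G=\Gamma(b)\le CV_L$. Define
$$W_0(x)=\sup\{\gain_b(P)-G\cost(P)\ :\ P\text{ a path starting at }x\}\ge0,$$
the empty path being allowed. Since $b\le0$ outside $\B$, the value of a path does not decrease if we delete its parts before the first and after the last visit to $\B$. What remains can be closed by \eqref{join}, and closed paths have non-positive value. Hence $W_0\le CL$.

Translating paths shows that $W_0$ is lower semicontinuous. Prefixing a slide or a jump to a path gives
$$W_0(x)-W_0(x-t\omega)\ge\int_0^tb(x-s\omega)\,ds,\qquad W_0(x)-W_0(y)\le G\Lambda(x-y).$$
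Let $W$ be a mollification of $W_0$ at scale $k\eps L$. It has the required properties.

(d) Let $\Gamma'\le\Gamma$ correspond to $\Lambda+C_0$, and let $G'=\Gamma'(a_L+\eps)\to\infty$. Apply (c) to $\Lambda+C_0$. For large $L$,
$$W(x)-W(y)\le\min\{G'(\Lambda(x-y)+C_0),\,C_\eps|x-y|\}\le(1+\eps)G'\Lambda(x-y).$$
By \eqref{weak} and (a), $\Gamma(a_L)\le(1+\eps)(1+C\eps)\Gamma'(a_L)$. Since $\eps$ is arbitrary, (d) follows.
\end{proof}

\subsection{An upper bound on the speed}

\begin{proposition}\label{upper}
There is $k>0$ such that, for each small $\eps>0$ and all large $L$, we have $\sigma(c,a_L)\le-k\eps$ for all $c\ge(1+\eps)\Gamma(a_L)$.
\end{proposition}

\begin{proof}
Take $W$ from Lemma \ref{cycles}(c), and let $c\ge(1+\eps)\Gamma(a_L+\eps)$. Then
$$\HH_c[W/c]+a_L\le-\frac\eps2+\int J(z)\exp\Big(\min\Big\{\frac{C_\eps|z|}c,\frac{\Lambda(z)}{1+\eps}\Big\}\Big)dz-1 .$$
By (H5), $Je^{\Lambda/(1+\eps)}$ is integrable near infinity on $\{J>0\}$. By dominated convergence,
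\begin{equation}\label{dom}
\int J(z)\exp\Big(\min\Big\{\frac{C_\eps|z|}c,\frac{\Lambda(z)}{1+\eps}\Big\}\Big)dz\to1\qquad\text{as }c\to\infty .
\end{equation}
So $\sigma(c,a_L)\le-\eps/4$ for large $L$. By Lemma \ref{cycles}(a), this applies to all $c\ge(1+C\eps)\Gamma(a_L)$. It remains to rename $\eps$.
\end{proof}

\subsection{A lower bound on the speed}

\begin{proposition}\label{lower}
If $L\to\infty$, $c=c_L\to\infty$ and $\sigma(c,a_L)\le0$, then $\liminf c/\Gamma(a_L)\ge1$.
\end{proposition}

\begin{proof}
We may assume that $c\le\Gamma(a_L)\le CV_L$. Fix a small $\eps>0$, set $\theta=1-\eps$, and take $w_0\in\W$ with $\HH_c[w_0]+a_L\le\eps$. By \eqref{hfat}, there is $c_1$ with $h(c_1)\ge-\eps$. Let $\zeta$ be given by Lemma \ref{homog} for $c_1$ and $\eps$. Let $\xi_j$, $j\ge1$, be uniformly distributed on the balls of centre $0$ and radius $\rho_j=2^{-j}\eps L$. We take all these vectors independent, and set
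$$\xi=\zeta+\sum_{j\ge1}\xi_j,\qquad w(x)=\E\,w_0(x+\xi).$$
For large $L$ we have $|\xi|\le2\eps L$. We shall turn $w$ into a potential for \eqref{weak}.

\smallskip\noindent\emph{Step one: the slides.}
We have $(c-c_1)Dw_0\ge\HH_{c_1}[w_0]+a_L-\eps$. Averaging and using the choice of $\zeta$ gives
\begin{equation}\label{slide}
(c-c_1)Dw\ge a_L-C\eps .
\end{equation}

\smallskip\noindent\emph{Step two: the jumps.}
With $A=\|a\|_\infty+2$,
\begin{equation}\label{q0}
\int J(z')e^{w_0(x)-w_0(x-z')}dz'\le q_0(x):=cDw_0(x)+A .
\end{equation}
Set $q=cDw+A=\E\,q_0(\cdot+\xi)>0$. We claim that there is $R_1$, independent of $L$, such that
\begin{equation}\label{jump}
e^{w(x)-w(x-\theta z)}\le C_\eps\,e^{(1+\eps)\Lambda(z)}q(x)\qquad\text{for all }x\text{ and }R_1\le|z|\le2KL .
\end{equation}
Take $\eta$ from \eqref{Lb}, and let $\rho_j$ be the largest radius with $2\rho_j\le\eta|z|$. Then $\rho_j\ge|z|/C_\eps$. Let $\xi_j'$ be an independent copy of $\xi_j$, and put $Z=\theta z+\xi_j-\xi_j'$. If $R_1$ is large, (H5) and \eqref{Lb} give $J(Z)\ge(2|z|)^{-N}e^{-(1+\eps)\Lambda(z)}$.

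The vector $x+\xi-Z$ has the same law as $x-\theta z+\xi$. By Jensen's inequality,
$$e^{w(x)-w(x-\theta z)}\le\E\,e^{w_0(x+\xi)-w_0(x+\xi-Z)} .$$
Given $\zeta$ and all the $\xi_i$, the vector $Z$ is uniform on a ball of radius $\rho_j$. By \eqref{q0}, the right side is at most $C(|z|/\rho_j)^Ne^{(1+\eps)\Lambda(z)}\,\E\,q_0(x+\xi)$. This proves \eqref{jump}.

\smallskip\noindent\emph{Step three: a bound on $q$.}
Let $t=t_L$. Then $1\le\Lambda(t\omega)\le Ct/c$, and in particular $t\to\infty$. Fix $y$ and set
$$v(s)=\frac1c\int_0^sq(y+s'\omega)\,ds'=w(y+s\omega)-w(y)+\frac{As}c .$$
For $\theta t/2\le s\le\theta t$, apply \eqref{jump} with $x=y+s\omega$ and $z=s\omega/\theta$. We get $e^{v(s)}\le C_\eps e^{Ct/c}\,c\,v'(s)$. Integrating $e^{-v}v'$ over this interval gives
$$e^{-v(\theta t/2)}\ge\frac{\theta t}{2C_\eps c}\,e^{-Ct/c}.$$
Since $t/c\ge1/C$, it follows that $v(\theta t/2)\le C_\eps t/c$.

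So the mean of $q$ is at most $C_\eps$ on every segment of length $\theta t/2$ parallel to $\omega$. As $t\le L$, the same is true on segments of length $\eps L$, with a larger $C_\eps$. Now replace $w(x)$ by its mean over $[x,x+\eps L\omega]$. Inequality \eqref{slide} persists with a larger $C$, and \eqref{jump} persists by Jensen's inequality. In addition we now have $0<q\le C_\eps$.

\smallskip\noindent\emph{Step four: conclusion.}
By \eqref{jump} and Step three,
\begin{equation}\label{jump2}
w(x)-w(x-\theta z)\le(1+\eps)\Lambda(z)+C_\eps
\end{equation}
for $R_1\le|z|\le2KL$. Let $|z|<R_1$. Since $Dw\ge-A/c$, we have $w(x)\le w(x+2\theta R_1\omega)+2R_1A/c$. Apply \eqref{jump2} at the point $x+2\theta R_1\omega$ to the vector $z+2R_1\omega$, whose cost is bounded. This extends \eqref{jump2} to $|z|<R_1$, with a larger $C_\eps$.

Set $W(x)=(c-c_1)w(\theta x)/\theta$. In the ball $\{|x|\le KL\}$,
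$$DW\ge a_L-C\eps,\qquad W(x)-W(y)\le\frac{1+\eps}{1-\eps}\,c\,\big(\Lambda(x-y)+C_\eps\big).$$
Apply \eqref{weak} and Lemma \ref{cycles}(b) to the profile $a-C\eps$ and the cost $\Lambda+C_\eps$, for which $K$ is the same. Then use Lemma \ref{cycles}(d) and (a). We obtain
$$\frac{1+\eps}{1-\eps}\,c\ge(1-o(1))\,\Gamma(a_L-C\eps)\ge(1-o(1))(1-C\eps)\,\Gamma(a_L).$$
Since $\eps$ is arbitrary, the proposition follows.
\end{proof}

\section{The critical speed: proof of Theorem \ref{T1}}\label{S5}

Set $\bar c_L=c_\infty$ for thin tails and $\bar c_L=\Gamma(a_L)$ for fat tails. We claim that there is $k>0$ such that, for each small $\eps>0$ and all large $L$,
\begin{align}
\sigma(c,a_L)&>0&&\text{for }0<c\le(1-\eps)\bar c_L,\label{P1}\\
\sigma(c,a_L)&\le-k\eps&&\text{for }c\ge(1+\eps)\bar c_L.\label{P2}
\end{align}

Assume the claim for the moment, and let $c^*(L)=\sup\{c>0:\sigma(c,a_L)\ge0\}$. Then $c^*(L)/\bar c_L\to1$. Moreover $\sigma(c^*(L),a_L)=0$ by continuity, and $\sigma(c,a_L)<0$ for $c>c^*(L)$.

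Let $A=\|a\|_\infty+1$ and fix a small $\delta>0$ with $k\delta/2>3A\delta^2$. For large $L$ we have $(1+\delta)c^*(L)\ge(1+\delta/2)\bar c_L$, so \eqref{P2} gives $\sigma((1+\delta)c^*(L),a_L)<-3A\delta^2$. By Lemma \ref{three}, $\sigma(\cdot,a_L)>0$ on $[c^*(L)/(1+\delta),c^*(L))$. By \eqref{P1}, it is also positive on $(0,c^*(L)/(1+\delta)]$. The theorem now follows from Proposition \ref{criterion} and Lemma \ref{cycles}(a).

\begin{proof}[Proof of the claim]
By (H4), $r_0:=r+h(0)>0$.

\emph{Thin tails.} We have $H+r\ge r_0$ and $H$ grows superlinearly, so $0<c_\infty<\infty$. Choose $p$ with $p\cdot\omega>0$ and $(1+\eps)c_\infty p\cdot\omega\ge(1+\eps/2)(H(p)+r)$. This gives $r+h(c)\le-\eps r_0/2$ for $c\ge(1+\eps)c_\infty$, and \eqref{P2} follows from Lemma \ref{bounded}.

For $0\le c<c_\infty$, distinguishing the two signs of $p\cdot\omega$ gives $r+h(c)\ge(1-c/c_\infty)r_0>0$. So \eqref{P1} follows from Lemma \ref{bounded} and compactness.

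\emph{Fat tails.} Inequality \eqref{P2} is Proposition \ref{upper}. Suppose that \eqref{P1} fails along a sequence $L\to\infty$, at speeds $c_L$. A bounded subsequence of $(c_L)$ contradicts Lemma \ref{bounded}, because $r+h(c)\ge r_0$ by \eqref{hfat}. So $c_L\to\infty$, which contradicts Proposition \ref{lower}.
\end{proof}

\section{Explicit formulas}\label{S6}

\subsection{Proof of Theorem \ref{T2}}
(i) Let $G$ be the supremum in the statement. Cycles made of one slide and one jump give $\Gamma(a_L)\ge G$. Conversely, $W(x)=\int_{-\infty}^x(a_L)_+$ satisfies the hypotheses of \eqref{weak}, since $\{a>0\}$ is an interval and $\Lambda$ is monotone. So $\Gamma(a_L)=G=G_L(x_-)$.

(ii) Write $\gamma=\gamma_\beta(a)$. It is finite, by the argument of Lemma \ref{cycles}(a). Dilating a fixed cycle by $L$ gives $\liminf\Gamma(a_L)\Lambda_0(L)/L\ge\gamma$.

For the converse we use that, for any fixed $G,C>0$,
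\begin{equation}\label{RV}
\min\{Gt^\beta,Ct,C\}\le(1+o(1))\,G\,\frac{\Lambda_0(Lt)}{\Lambda_0(L)}\qquad\text{uniformly in }t>0 .
\end{equation}
On compact subsets of $(0,\infty)$ this is the uniform convergence theorem \cite[Theorem 1.5.2]{BGT}. For large $t$ it follows by monotonicity. For small $t$ it follows from Potter's bound $\Lambda_0(Lt)/\Lambda_0(L)\ge kt^{\beta'}$, where $\beta<\beta'<1$ \cite[Theorem 1.5.6]{BGT}.

Repeat the construction of Lemma \ref{cycles}(c) with $L=1$, $b=a$ and the cost $\|z\|^\beta$, closing paths by a single jump. It gives $W\in\W$ with $DW\ge a-\eps$ and $W(x)-W(y)\le\gamma\|x-y\|^\beta$. Since $W$ is bounded and Lipschitz, \eqref{RV} allows us to apply \eqref{weak} to $LW(\cdot/L)$. We get
$$\Gamma(a_L-\eps)\le(1+o(1))\,\gamma L/\Lambda_0(L),$$
and we conclude by Lemma \ref{cycles}(a).

When $\beta=0$ every jump costs $1$. After merging consecutive slides, a cycle has no more slides than jumps. This gives the value of $\gamma_0(a)$. \qed

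\subsection{Proof of Theorem \ref{T3}}
Here (H4) holds, and (H5) holds with $\Lambda=\max\{1,\alpha\log|z|\}$. Let $\A=\int_{x_-}^{x_+}a$. Fix $Q>0$ and define $T$ and $c$ by
$$\frac{2\pi LJ(L\ell)}{\sqrt{|a'(x_-)a'(x_+)|}}\,e^{T\A}=Q,\qquad c=\frac LT .$$
Thus $e^{T\A}\asymp L^\alpha$. It is enough to show, for large $L$, that $\sigma(c,a_L)\le0$ if $Q<1$ and that $\sigma(c,a_L)\ge0$ if $Q>1$. Indeed, these give $c\ge c^*(L)$ and $c\le c^*(L)$ respectively.

In the variable $y=x/L$ the linear operator is
$$\mathcal L\Phi=T^{-1}\Phi'+J_L\star\Phi-\Phi+a\Phi,\qquad J_L(z)=LJ(Lz).$$
Fix a small $\delta>0$; constants may depend on it. Let $s_+=1$ on $[x_+-\delta,\infty)$ and $s_+=T^{2+\alpha}$ elsewhere. Let $s_-$ be the indicator function of $[x_+-\delta,x_++\delta]$. Define the bounded Lipschitz functions
$$\Phi_\pm(y)=T\int_y^\infty s_\pm(t)\exp\Big(T\int_y^t(a\pm T^{-2})\Big)dt .$$
They solve $T^{-1}\Phi_\pm'+(a\pm T^{-2})\Phi_\pm=-s_\pm$. Hence
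\begin{equation}\label{LPhi}
\mathcal L\Phi_\pm=\mathcal R_\pm-s_\pm\mp T^{-2}\Phi_\pm+\mathcal E_\pm,\qquad
\mathcal R_\pm(y)=\int_{|z|>1/T}J_L(z)\Phi_\pm(y-z)\,dz,
\end{equation}
where $\mathcal E_\pm=J_L\star\Phi_\pm-\Phi_\pm-\mathcal R_\pm$.

\emph{The error $\mathcal E_\pm$.} Let $\bar s_\pm(y)$ be the supremum of $s_\pm$ on $[y-1/T,y+1/T]$. By Gronwall's lemma,
$$|\Phi_\pm(y-z)-\Phi_\pm(y)|\le CT|z|\big(\Phi_\pm(y)+\bar s_\pm(y)\big)\qquad\text{for }|z|\le1/T .$$
Both $\int_{|z|\le1}|z|J_L$ and $\int_{|z|>1/T}J_L$ are bounded by a negative power of $L$, while $T\asymp\log L$. So $|\mathcal E_\pm|\le L^{-k}(\Phi_\pm+\bar s_\pm)$.

\emph{The term $\mathcal R_\pm$.} On $\{y\le t\}$, the function $\int_y^ta$ has a unique maximum $\A$, attained at $(x_-,x_+)$ and non-degenerate. It is also bounded by $C-\nu(t-y)$. With $I=[x_--\delta,x_-+\delta]$, Laplace's method gives
$$\int_I\Phi_\pm\sim\frac{2\pi e^{T\A}}{\sqrt{|a'(x_-)a'(x_+)|}}=\frac Q{J_L(\ell)},\qquad\sup_{\R\setminus I}\Phi_\pm\le e^{T(\A-k)} .$$
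The points $y-z\notin I$ thus contribute $O(T^\alpha e^{-kT})=o(1)$ to $\mathcal R_\pm$. It follows that $\mathcal R_+\le CT^{1+\alpha}$ everywhere, and that
\begin{align*}
\mathcal R_+&\le Q\Big(\frac\ell{\ell-2\delta}\Big)^{1+\alpha}+o(1)&&\text{on }[x_+-\delta,\infty),\\
\mathcal R_-&\ge Q\Big(\frac\ell{\ell+2\delta}\Big)^{1+\alpha}-o(1)&&\text{on }[x_+-\delta,x_++\delta].
\end{align*}

Let $Q<1$ and $\delta$ be small. Then $\mathcal R_+\le s_+$. Since $\Phi_+\ge k$, we also have $|\mathcal E_+|\le T^{-2}\Phi_+$. By \eqref{LPhi}, $\mathcal L\Phi_+\le0$, so $\sigma(c,a_L)\le0$.

Let $Q>1$ and $\delta$ be small. On $[x_+-\delta,x_++\delta]$ we have $\mathcal R_-\ge1+k$, so $\mathcal L\Phi_-\ge0$ there. To the right of this interval $\Phi_-=0$ and $\mathcal L\Phi_-=J_L\star\Phi_-\ge0$. To the left of it $\bar s_-\le\Phi_-$, because $\Phi_-\ge1$ on $[x_+-\delta-1/T,x_+-\delta]$. So \eqref{LPhi} again gives $\mathcal L\Phi_-\ge0$. By \eqref{sub}, $\sigma(c,a_L)\ge0$. \qed

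\section{The occupied range: proof of Theorem \ref{T4}}\label{S7}

Write $c=c_L$ and $u=u_L$, and note that $c=o(L)$. The equation gives $|u'|\le C/c$, and hence $\|\M u\|_\infty\to0$. Therefore, uniformly in $y$ and $t$,
\begin{equation}\label{ode}
\frac d{dt}u(y-ct)=f_L\big(y-ct,u(y-ct)\big)+o(1).
\end{equation}
Along subsequences, $t\mapsto u(Lx-ct)$ thus converges to a bounded solution of $\dot v=f(x,v)$ on $\R$. If $a(x)\le0$, this solution is $0$. If $a(x)>0$ and it has a positive lower bound for $t\le0$, it is $\kappa(x)$.

Fix $x\in(x_-,x_+)$. As in Lemma \ref{cycles}(a), $G_L(x)\ge kV_L$. Moving the endpoints $x$ and $x_+$ in the definition of $G_L(x)$ by $O(\delta)$, or adding $O(\delta)$ to $a$, changes $G_L(x)$ by $O(\delta V_L)$. To see this, contract the larger range affinely onto the smaller one and use \eqref{Lc}.

\smallskip\noindent\emph{Step one: occupied points.}
Suppose that $\limsup c/G_L(x)<1$. For small $\delta$ and $j=1,2$, let $I_j=[x+j\delta,x_+-j\delta]$. Choose a profile $\tilde a\le a-\delta$ with $\tilde a=a-\delta$ on $I_2$ and $\tilde a\le\inf_{\R\times[0,M_0]}g$ outside $I_1$.

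Suppose that $\max_{LI_1}u\to0$ along a subsequence. Then $g_L(\cdot,u)\ge\tilde a_L$, so $cu'+\M u+\tilde a_Lu\le0$. The test functions $-\log(u+\eta)$, with $\eta\to0$, give $\sigma(c,\tilde a_L)\le0$. By Proposition \ref{lower},
$$c\ge(1-o(1))\Gamma(\tilde a_L)\ge(1-o(1))(1-C\delta)G_L(x),$$
which is false for small $\delta$.

So there are points $y_L\in LI_1$ with $u(y_L)\ge k$. Since $a$ has a positive lower bound on $[x,x_+-\delta]$, \eqref{ode} shows that $u$ has a positive lower bound on $[Lx,y_L]$, uniformly in $L$. As $(y_L-Lx)/c\to\infty$, we conclude that $u(Lx)\to\kappa(x)$.

\smallskip\noindent\emph{Step two: empty points.}
Suppose that $\liminf c/G_L(x)>1$. Let $y_0=L(x-\delta)$. Set $W(y)=\int_{y_0}^y(a_L+\delta)_+$ for $y\ge y_0$, and $W=0$ for $y\le y_0$. For small $\delta$ and large $L$,
$$W(y')-W(y)\le(G_L(x)+C\delta V_L)\,\Lambda(y'-y)\le\frac c{1+\delta}\,\Lambda(y'-y).$$
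By \eqref{dom}, $\HH_c[W/c]+a_L\le-\delta+o(1)$ on $(y_0,\infty)$. On $(-\infty,y_0]$ the function $M_0e^{-W/c}$ equals its maximum $M_0$. So it is a positive stationary supersolution of \eqref{moving}, and by Proposition \ref{criterion} it lies above $u$. Hence $u(Lx)\le M_0e^{-\delta^2L/c}\to0$.

\smallskip\noindent\emph{Step three: regularly varying tails.}
By \eqref{RV}, for $x\in[x_-,x_+)$,
$$G_L(x)\sim G(x)\frac L{\Lambda(L)},\qquad G(x)=\max_{x\le y<y'\le x_+}\frac1{(y'-y)^\beta}\int_y^{y'}a .$$
Moreover $c^*(L)\sim G_L(x_-)$.

Let $\beta>0$. The left endpoint $\bar x$ of a maximising interval for $G(x_-)$ satisfies $\bar x>x_-$. Indeed, moving it from $x_-$ to $x_-+\delta$ lowers the integral by $O(\delta^2)$ and the denominator by at least $k\delta$. So $G=G(x_-)$ on $[x_-,\bar x]$, and (ii) follows from Step one.

Let $\beta=0$ and $f=s(a-s)$. Then $G(x)=\int_x^{x_+}a$. Define $x_\mu$ by $G(x_\mu)=\mu G(x_-)$. We have shown that $u(Lx)\to a(x)$ on $(x_-,x_\mu)$ and that $u(Lx)\to0$ at almost every other point. Since $u$ is integrable, integrating its equation gives $\int f(x,u(Lx))\,dx=0$. Therefore
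$$\nu\int_{|x|>R_0}u(Lx)\,dx\le\int_{|x|\le R_0}f(x,u(Lx))\,dx\to0 .$$
By dominated convergence, $\frac1L\int u\to\int_{x_-}^{x_\mu}a=(1-\mu)\int a_+$. \qed

\end{document}
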